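\documentclass[11pt,leqno]{amsart}
\usepackage{a4wide}
\usepackage{amsmath,amssymb,amsthm,esint}
\usepackage{enumitem}
\setlist{nosep}
\usepackage{hyperref}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}
\newtheorem{coro}[theo]{Corollary}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\eps}{\varepsilon}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Esp}{\mathbf{E}}
\newcommand{\Cf}{\mathcal{C}}
\newcommand{\config}{\mathcal{X}}
\newcommand{\XN}{\vec{X}_N}
\newcommand{\bP}{\overline{P}}
\newcommand{\bQ}{\overline{Q}}
\newcommand{\bM}{\overline{\mathcal{M}}}
\newcommand{\bMone}{\overline{\mathcal{M}}_{stat,1}}
\newcommand{\Kc}{\mathcal{K}}
\newcommand{\Emp}{\overline{\mathrm{Emp}}_N}
\newcommand{\Ent}{\mathrm{Ent}}
\newcommand{\ERS}{\mathsf{ent}}
\newcommand{\Poi}{\mathbf{\Pi}}
\newcommand{\Ws}{\mathbb{W}_s}
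\newcommand{\bWs}{\overline{\mathbb{W}}_s}
\newcommand{\Fb}{\overline{\mathcal{F}}_{\beta}}
\newcommand{\ZN}{Z_{N,\beta}}
\newcommand{\law}{\overline{\mathfrak{P}}_{N,\beta}}
\newcommand{\tK}{\tilde{K}}
\newcommand{\pair}[2]{\left\langle #1,\, #2 \right\rangle}

\title[Large deviations for hypersingular Riesz gases]{A Short Proof of the Large Deviation Principle for Hypersingular Riesz Gases}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the large deviation principle of Hardin, Lebl\'e, Saff and Serfaty for the tagged empirical process of $N$ particles in $\R^d$ with pair interaction $|x-y|^{-s}$, $s>d$, in an external field. No large deviation result is used as an input, and the singularity of the interaction is neither truncated nor regularized. The upper bound is an exponential Chebyshev inequality. The lower bound is Jensen's inequality for a trial state made of independent, thinned cells. The argument needs no regularity of the boundary of the domain, and no continuity of the external field.
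\end{abstract}

\maketitle

\section{Introduction and main results}

\subsection{Hypersingular Riesz gases}
Fix an integer $d\geq 1$ and real numbers $s>d$ and $\beta>0$. Given a set $\Omega\subset\R^d$ and an external field $V$ on $\Omega$, we assign to $\XN=(x_1,\dots,x_N)\in\Omega^N$ the energy
\[
\mathcal{H}_N(\XN):=\sum_{i\neq j}\frac{1}{|x_i-x_j|^s}+N^{s/d}\sum_{i=1}^N V(x_i).
\]
The \emph{hypersingular Riesz gas} is the probability measure on $\Omega^N$
\begin{equation}\label{def:Gibbs}
d\mathbb{P}_{N,\beta}(\XN):=\frac{1}{\ZN}\exp\left(-\beta N^{-s/d}\mathcal{H}_N(\XN)\right)d\XN,
\end{equation}
where $\ZN$ is the normalizing constant.

Hardin, Lebl\'e, Saff and Serfaty \cite[Theorem 1.1]{HLSS} described this gas at the scale $N^{-1/d}$ by a large deviation principle (LDP), whose rate function is a free energy defined on families of stationary point processes. Their proof adapts the method of Lebl\'e and Serfaty \cite{LS} for long-range interactions, from which it imports three substantial results: a Sanov-type theorem for tagged empirical processes, a lemma producing a large volume of microstates, and a regularization procedure for clusters of close points. These are combined with a truncation of the interaction, a redistribution of the points of overcrowded cells, and a shrinking argument from \cite{HS}. Our purpose is to prove the same theorem without any of these steps.

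For homogeneous systems the subject is older. Process-level LDPs were obtained by F\"ollmer and Orey \cite{FO} on the lattice, by Georgii and Zessin \cite{GZ} for point processes, and by Georgii \cite{Geo94,Geo95} for superstable pair interactions, which include the Riesz potential with $s>d$. Apart from \cite{HLSS}, Georgii's work is the closest to ours. It concerns translation-invariant systems in growing boxes, without tags or confining field. Hirsch and Petr\'akov\'a \cite{HP} treat homogeneous canonical ensembles with finite-range interactions, by coupling them to the Poisson process and using its known LDP. The survey \cite{Lew} covers the thermodynamics of short-range Riesz gases, including the limit of the free energy in a slowly varying field.

\subsection{Assumptions and notation}

\subsubsection{Assumptions}
Throughout the paper,
\begin{align}
&\text{$\Omega$ is closed, $|\Omega|>0$, and $V:\Omega\to[0,+\infty)$ is Borel measurable,}\label{ass:basic}\\
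&z:=\int_\Omega e^{-\beta V(x)}\,dx<+\infty.\label{ass:z}
\end{align}
Condition \eqref{ass:z} is automatic for bounded $\Omega$. In general it is equivalent to $\ZN<+\infty$, that is, to the existence of the measure \eqref{def:Gibbs}; see Section \ref{sec:finite}. We set
\[
w:=z^{-1}e^{-\beta V}\ \text{ on }\Omega,\qquad w:=0\ \text{ on }\R^d\setminus\Omega.
\]
This is a probability density, bounded by $1/z$ and positive on $\Omega$.

\subsubsection{General notation}
We always write $\eps:=N^{-1/d}$. We let $K_R$ be the \emph{open} cube $(-R/2,R/2)^d$, and $\fint_A$ the average over $A$ for the Lebesgue measure. The space of point configurations in $\R^d$ is denoted by $\config$. For $\Cf\in\config$, we let $|\Cf|$ be its number of points and $\theta_y\Cf$ its translate by $-y$.

\subsubsection{Empirical processes}
To a configuration $\Cf\in\config$ we attach the following measure on $\Omega\times\config$:
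\[
\Emp[\Cf]:=\int_\Omega\delta_{(x,\,\theta_{x/\eps}\Cf)}\,dx.
\]
The \emph{tagged empirical process} of $\XN$ is $\Emp[\XN']$, where $\XN':=\sum_{i=1}^N\delta_{x_i/\eps}$. We denote by $\law$ its law under $\mathbb{P}_{N,\beta}$. It is a probability measure on the space $\bM$ defined in Section \ref{sec:config}.

\subsection{Main results}
The free energy $\Fb$ appearing below is defined in \eqref{def:F}.

\begin{theo}\label{theo:main}
Assume \eqref{ass:basic} and \eqref{ass:z}. The functional $\Fb$ has compact sub-level sets and a finite minimum, and $\{\law\}_N$ obeys the LDP at speed $N$ with rate function $I:=\Fb-\min\Fb$. That is, for every Borel set $A\subset\bM$,
\[
-\inf_{\mathring{A}}I\leq\liminf_{N\to\infty}\frac1N\log\law(A)\leq\limsup_{N\to\infty}\frac1N\log\law(A)\leq-\inf_{\overline{A}}I.
\]
\end{theo}

\begin{coro}\label{coro:Z}
Under the same assumptions, $\frac1N\log\ZN\to-\min\Fb$ as $N\to\infty$.
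\end{coro}

These statements contain \cite[Theorem 1.1 and Corollary 1.2]{HLSS}, for bounded and unbounded $\Omega$, at every $\beta$ for which the Gibbs measure exists. In \cite{HLSS} it is assumed in addition that $\partial\Omega$ is $C^1$ and that $V$ is continuous and tends to infinity at infinity, and it is asked whether $|\partial\Omega|=0$ would be enough. For the theorem above, no condition on $\partial\Omega$ is needed.

\subsection{Outline of the method}
The external field is absorbed into the reference measure, a Poisson process of intensity $w(\eps y)$. All the empirical processes lie in one compact set, so it is enough to estimate the probability of small neighborhoods of a given $\bP\in\bM$. The lower semi-continuity of $\Fb$ is then a consequence of the two bounds.

For the upper bound, we cut space into cubes, discard the interactions between cubes, and average over the position of the grid. The gas does not change if the reference intensity is multiplied by a constant $\lambda$. Sending $\lambda\to\infty$ rules out any loss of mass, whether by clustering or by escape to infinity.

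The difficulty in \cite{HLSS} is the lower bound, because the energy is unbounded on every neighborhood of $\bP$. However, Jensen's inequality only requires the \emph{mean} energy of a trial state. We fill large cells independently with samples of $\bP$ itself. The mean energy inside the cells is then at most that of $\bP$, however close the points may be, and the mean interaction between two cells involves only their intensities. Next we delete some points at random. This one thinning opens corridors between the cells, removes the points outside the domain and adapts the state to the variations of $V$. It leaves slightly fewer than $N$ points, and the missing ones are inserted at a bounded cost each.

Most of these devices are classical. Independent cells separated by corridors go back to Fisher and Ruelle \cite{Fis,Rue}, and serve for large deviation lower bounds in \cite{Geo94}. Averaging over grids and changing the measure are standard in process-level large deviations, see \cite{GZ,RAS}. The use of the mean energy to avoid regularizing a singular kernel is known for mean-field models \cite{Ber,DLR}. Insertion estimates like Lemma \ref{lem:insert} go back to Dobrushin and Minlos \cite{DM}. Thinnings appear in the lower bounds of \cite{HJT,HP}, and \cite{HP} also views the canonical ensemble as a conditioned Poisson process. What we add is their combination in the tagged canonical setting, through the tag-dependent thinning \eqref{def:p} and the free parameter $\lambda$. Besides basic measure theory, we only use the textbook facts on point processes and relative entropy stated in Section \ref{sec:defs}.

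\section{General definitions}\label{sec:defs}

\subsection{(Random) (tagged) point configurations}\label{sec:config}
For background we refer to \cite{DVJ}.

\subsubsection{Point configurations}
\begin{itemize}
\item For an open set $A\subset\R^d$, let $\config(A)$ be the space of integer-valued Radon measures on $A$ with the vague topology, and let $\config:=\config(\R^d)$. These spaces are Polish, and the restriction $\Cf\mapsto\Cf_{|A}$ is continuous.
\item The function $n_R(\Cf):=\Cf(K_R)$ is lower semi-continuous. A closed subset of $\config$ on which every $n_R$ is bounded is compact.
\item A finite measure on $\config$ is determined by the integrals of the functions
\begin{equation}\label{def:f}
f(\Cf)=\exp\left(-\int h\,d\Cf\right),\qquad h\in C_c(\R^d),\ h\geq0.
\end{equation}
\item A probability measure $P$ on $\config$ is \emph{stationary} if it is invariant under all $\theta_y$. Its \emph{intensity} is then $\Esp_P[n_1]$. We write $P_{|A}$ for the law of $\Cf_{|A}$.
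\end{itemize}

\subsubsection{Random tagged point configurations}
\begin{itemize}
\item We let $\bM$ be the set of measures $\bP=dx\otimes\bP^x$ on $\Omega\times\config$ whose first marginal is the Lebesgue measure on $\Omega$, and we write $\pair{F}{\bP}:=\int F\,d\bP$.
\item As in \cite{HLSS}, the topology of $\bM$ is generated by the maps $\pair{F}{\cdot}$, where $F$ is bounded, continuous, and vanishes for $x$ outside a compact set.
\item We call $\bP$ \emph{stationary} if almost every $\bP^x$ is. We then denote by $\rho(x)$ the intensity of $\bP^x$. The stationary $\bP$ with $\int_\Omega\rho=1$ form the set $\bMone$.
\end{itemize}

Since the first marginal is fixed, $\pair{\chi(x)F}{\cdot}$ is continuous whenever $\chi\in L^1(\Omega)$ and $F$ is bounded and continuous: approximating $\chi$ in $L^1$ by functions of $C_c(\Omega)$ approximates this map uniformly. In particular, $\bP\mapsto e^{-|x|}\bP$ is a homeomorphism of $\bM$ onto a weakly closed set of finite measures on $\Omega\times\config$, so $\bM$ is metrizable. By monotone approximation, $\pair{G}{\cdot}$ is lower semi-continuous if $G:\config\to[0,+\infty]$ is.

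\subsubsection{Poisson processes}
We denote by $\Poi^v$ the Poisson process whose intensity is the function (or the constant) $v\geq0$, and we set $\Poi:=\Poi^1$.
\begin{itemize}
\item The restrictions of $\Poi^v$ to disjoint sets are independent.
\item Keeping each point $y$ independently with probability $p(y)$, an operation called \emph{thinning}, turns $\Poi^v$ into $\Poi^{pv}$.
\item If $v$ is integrable, then for every measurable $G\geq0$
\begin{equation}\label{eq:poisson}
\Esp_{\Poi^v}[G]=e^{-\int v}\sum_{n\geq0}\frac1{n!}\int G\Big(\sum_{i=1}^n\delta_{y_i}\Big)\prod_{i=1}^n v(y_i)\,dy_i.
\end{equation}
\end{itemize}
For integrable intensities, \eqref{eq:poisson} gives the inequality between measures
\begin{equation}\label{eq:domination}
\Poi^v\leq e^{\int(v'-v)}\,\Poi^{v'}\qquad\text{if }v\leq v'.
\end{equation}
Comparing two intensities with their minimum, we deduce that $v\mapsto\Poi^v$ is continuous from $L^1$ to total variation.

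\subsection{Specific relative entropy}
For probability measures $\mu,\nu$ on a Polish space, $\Ent(\mu|\nu)$ equals $\int\log\frac{d\mu}{d\nu}\,d\mu$ if $\mu\ll\nu$, and $+\infty$ otherwise. We use the following standard properties, see e.g. \cite{DE,RAS}.
\begin{enumerate}[label=(E\arabic*)]
\item\label{E:var} $\Ent(\mu|\nu)=\sup_F\left(\int F\,d\mu-\log\int e^F d\nu\right)$, the supremum being over bounded continuous $F$ (the Donsker--Varadhan formula).
\item\label{E:mono} $\Ent(\mu|\nu)$ is non-negative and convex in $\mu$. It does not increase when the same Markov kernel is applied to $\mu$ and $\nu$.
\item\label{E:chain} If $\mu=\pi(dx)\otimes\mu^x$ and $\nu=\pi(dx)\otimes\nu^x$, then $\Ent(\mu|\nu)=\int\Ent(\mu^x|\nu^x)\,\pi(dx)$.
\item\label{E:prod} If $\nu=\bigotimes_j\nu_j$ is a finite or countable product and $\mu$ has marginals $\mu_j$, then $\Ent(\mu|\nu)\geq\sum_j\Ent(\mu_j|\nu_j)$, with equality when $\mu=\bigotimes_j\mu_j$.
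\end{enumerate}
For $P$ stationary and $a>0$, the \emph{specific relative entropy} is
\[
\ERS[P|\Poi^a]:=\lim_{R\to\infty}R^{-d}\,\Ent\big(P_{|K_R}\big|\Poi^a_{|K_R}\big).
\]
The limit exists by Lemma \ref{lem:sup}. By \eqref{eq:poisson}, the density of $\Poi^a_{|K_R}$ with respect to $\Poi_{|K_R}$ is $a^{n_R}e^{(1-a)R^d}$. Hence, if $P$ has finite intensity $m$,
\begin{equation}\label{eq:change}
\ERS[P|\Poi^a]=\ERS[P|\Poi]+a-1-m\log a.
\end{equation}

\subsection{Riesz energy}
\begin{itemize}
\item For $\Cf=\sum_i\delta_{y_i}$ we set $E_s(\Cf):=\sum_{i\neq j}|y_i-y_j|^{-s}\in[0,+\infty]$ and $e_R(\Cf):=E_s(\Cf_{|K_R})$. Since $K_R$ is open, $e_R$ is lower semi-continuous on $\config$.
\item For $P$ and $\bP$ stationary we set (see again Lemma \ref{lem:sup})
\[
\Ws(P):=\lim_{R\to\infty}R^{-d}\,\Esp_P[e_R],\qquad\bWs(\bP):=\int_\Omega\Ws(\bP^x)\,dx.
\]
\end{itemize}
A given point, or pair of points, belongs to $x/\eps+K_R$ only for $x$ in a set of measure at most $R^d/N$. Therefore, for all $\Cf\in\config$,
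\begin{equation}\label{eq:fubini}
\pair{n_R}{\Emp[\Cf]}\leq\frac{R^d}{N}\,|\Cf|,\qquad\pair{e_R}{\Emp[\Cf]}\leq\frac{R^d}{N}\,E_s(\Cf).
\end{equation}

\subsection{The rate function}
For $\bP\in\bMone$, the free energy of \cite{HLSS} is
\begin{equation}\label{def:F}
\Fb(\bP):=\int_\Omega\Big(\beta\Ws(\bP^x)+\beta V(x)\rho(x)+\ERS[\bP^x|\Poi]-1\Big)\,dx+1,
\end{equation}
and $\Fb:=+\infty$ on the rest of $\bM$. By \eqref{eq:change}, the integrand equals
\[
\beta\Ws(\bP^x)+\ERS[\bP^x|\Poi^{w(x)}]-w(x)-\rho(x)\log z.
\]
The first two terms are non-negative and the last two are integrable. So \eqref{def:F} is well defined, and $J:=\Fb+\log z$ satisfies
\begin{equation}\label{def:J}
J(\bP)=\beta\bWs(\bP)+\int_\Omega\ERS[\bP^x|\Poi^{w(x)}]\,dx\qquad(\bP\in\bMone).
\end{equation}

\section{Preliminaries}

\subsection{Compactness}
We call $F$ \emph{elementary} if $F(x,\Cf)=\one_B(x)f(\Cf)$, where $B\subset\Omega$ is a bounded Borel set and $f$ is as in \eqref{def:f}. We say that $F$ has \emph{range} $r$ if $h$ is supported in $K_r$. The maps $\pair{F}{\cdot}$ with $F$ elementary are continuous and separate the points of $\bM$. If $F$ has range $r$, then
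\begin{equation}\label{eq:lip}
\left|\pair{F}{\Emp[\Cf+\delta_y]}-\pair{F}{\Emp[\Cf]}\right|\leq r^d/N,
\end{equation}
because the new point affects $f(\theta_{x/\eps}\Cf)\in[0,1]$ only for $x$ in a cube of side $\eps r$.

\begin{lem}\label{lem:compact}
The set $\Kc:=\{\bP\in\bM:\pair{n_R}{\bP}\leq R^d\text{ for all }R>0\}$ is compact. It contains $\bMone$ and every $\Emp[\XN']$. Its topology is generated by the maps $\pair{F}{\cdot}$ with $F$ elementary.
\end{lem}

\begin{proof}
The set $\Kc$ is closed because $n_R$ is lower semi-continuous. For $\delta>0$, the set $\Gamma:=\{\Cf:n_k(\Cf)\leq2^kk^d/\delta\text{ for all integers }k\geq1\}$ is compact, and Markov's inequality gives $\bP(\Omega\times\Gamma^c)\leq\delta$ for $\bP\in\Kc$. The measures $e^{-|x|}\bP$, $\bP\in\Kc$, are thus tight, and $\Kc$ is compact by Prokhorov's theorem. The two inclusions follow from $\pair{n_R}{\bP}=R^d\int\rho$ for stationary $\bP$ and from \eqref{eq:fubini}. Finally, a Hausdorff topology which is coarser than a compact one is equal to it.
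\end{proof}

\subsection{Energy and entropy in a finite cube}

\begin{lem}\label{lem:sup}
Let $P$ be stationary and $a>0$. The limits defining $\Ws(P)$ and $\ERS[P|\Poi^a]$ exist in $[0,+\infty]$, and they are equal to the suprema over $R>0$.
\end{lem}

\begin{proof}
Let $u(R)$ be either $\Esp_P[e_R]$ or $\Ent(P_{|K_R}|\Poi^a_{|K_R})$. Then $u$ is non-negative and non-decreasing, and $u(kR)\geq k^du(R)$ for all integers $k\geq1$. This follows from stationarity, together with the positivity of the kernel in the first case, and with \ref{E:mono} and \ref{E:prod} in the second. Thus $u(L)\geq\lfloor L/R\rfloor^du(R)$, and $\liminf_{L\to\infty}L^{-d}u(L)\geq R^{-d}u(R)$ for every $R$.
\end{proof}

Two points of $K_R$ are at distance at most $\sqrt d\,R$, so $n_R^2\leq n_R+(\sqrt d\,R)^se_R$. Together with Lemma \ref{lem:sup}, this shows that if $\bP\in\bMone$ and $\bWs(\bP)<+\infty$, then
\begin{equation}\label{eq:moment}
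\pair{n_R^2}{\bP}<+\infty\ \text{ for all }R>0,\qquad\int_\Omega\rho^2\leq\pair{n_1^2}{\bP}<+\infty.
\end{equation}

\subsection{The cost of one more particle}

\begin{lem}\label{lem:insert}
There is $c\in(0,1)$ such that, for all $N$ and all $\Cf$ with $|\Cf|\leq N$,
\[
\int_\Omega e^{-\beta E_s(\Cf+\delta_{x/\eps})}\,w(x)\,dx\geq c\,e^{-\beta E_s(\Cf)}.
\]
\end{lem}

\begin{proof}
Let $x$ be random with density $w$, so that $y:=x/\eps$ has density at most $1/(zN)$. Let $a$ be the radius of a ball of volume $z/2$. The event $S$ that $y$ is at distance at least $a$ from all the points of $\Cf$ has probability at least $1/2$, and since $s>d$,
\[
\Esp\Big[\one_S\sum_{y'\in\Cf}|y-y'|^{-s}\Big]\leq b:=\frac1z\int_{|u|\geq a}|u|^{-s}\,du<+\infty.
\]
Adding $y$ increases the energy by $2\sum_{y'\in\Cf}|y-y'|^{-s}$, whose conditional mean given $S$ is at most $4b$. Jensen's inequality gives the result with $c=\frac12e^{-4\beta b}$.
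\end{proof}

\section{Proof of the large deviation principle}
We work with the unnormalized measures $M_N:=z^{-N}\ZN\,\law$, namely
\begin{equation}\label{def:M}
M_N(A)=\int_{\Omega^N}\one_A\big(\Emp[\XN']\big)\,e^{-\beta E_s(\XN')}\prod_{i=1}^Nw(x_i)\,dx_i.
\end{equation}
They are carried by $\Kc$. For $\lambda>0$, we let $\Poi_{N,\lambda}$ be the Poisson process of intensity $y\mapsto\lambda w(\eps y)$. Its mean number of points is $\lambda N$. We abbreviate $\Poi_{N,1}$ to $\Poi_N$.

\subsection{The LDP upper bound}

\begin{prop}\label{prop:UB}
For every $\bP\in\bM$, with $U$ ranging over the open neighborhoods of $\bP$,
\[
\ell(\bP):=\inf_U\limsup_{N\to\infty}\frac1N\log M_N(U)\leq-J(\bP).
\]
\end{prop}

\begin{proof}
\textbf{Step 1.} \textit{Reduction to stationary processes.}
If $\bP\notin\Kc$, then $\ell(\bP)=-\infty$ because $\Kc$ is closed. Next, for $\one_Bf$ elementary and $u\in\R^d$, let $G(x,\Cf):=\one_B(x)(f(\theta_u\Cf)-f(\Cf))$. A change of variables gives
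\[
\sup_{\Cf}\left|\pair{G}{\Emp[\Cf]}\right|\leq|B\,\triangle\,(B+\eps u)|\longrightarrow0\qquad(N\to\infty).
\]
So if $\pair{G}{\bP}\neq0$ for some such $G$, then a neighborhood of $\bP$ has $M_N$-measure zero for large $N$, and again $\ell(\bP)=-\infty$. Otherwise $\bP$ is invariant under each map $(x,\Cf)\mapsto(x,\theta_u\Cf)$. Almost every $\bP^x$ is then invariant under rational translations, hence under all translations by continuity. We may therefore assume that $\bP$ is stationary and belongs to $\Kc$, so that $m:=\int_\Omega\rho\leq1$.

\medskip
\textbf{Step 2.} \textit{An exponential moment.}
Fix $\lambda,R>0$, a bounded Borel set $B\subset\Omega$ with $|B|>0$, and a bounded continuous function $F_0$ on $\Omega\times\config(K_R)$. Let $F(x,\Cf):=F_0(x,\Cf_{|K_R})$ for $x\in B$, and $F(x,\Cf):=0$ for $x\in\R^d\setminus B$. With $\Cf$ distributed according to $\Poi_{N,\lambda}$, set
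\[
\Lambda_N(x):=\log\Esp\big[e^{F(x,\theta_{x/\eps}\Cf)}\big],\qquad Y(y):=F(\eps y,\theta_y\Cf)-\Lambda_N(\eps y).
\]
For fixed $u$, the variables $Y(u+Rj)$, $j\in\Z^d$, depend on disjoint cubes, so they are independent. All but finitely many vanish, and each satisfies $\Esp[e^{Y}]=1$. By convexity of the exponential,
\begin{multline}\label{eq:expmoment}
\Esp\exp\left(\frac{N}{R^d}\Big(\pair{F}{\Emp[\Cf]}-\int_B\Lambda_N\Big)\right)
=\Esp\exp\Big(\fint_{K_R}\sum_jY(u+Rj)\,du\Big)\\
\leq\fint_{K_R}\Esp\exp\Big(\sum_jY(u+Rj)\Big)\,du=1.
\end{multline}
On $K_R$, the configuration $\theta_{x/\eps}\Cf$ is Poisson with intensity $u\mapsto\lambda w(x+\eps u)$. At every Lebesgue point $x$ of $w$, this function tends to the constant $\lambda w(x)$ in $L^1(K_R)$. Since $|\Lambda_N|\leq\sup|F_0|$, dominated convergence gives
\begin{equation}\label{eq:Lambda}
\lim_{N\to\infty}\int_B\Lambda_N=\int_B\Lambda,\qquad\text{where }\Lambda(x):=\log\Esp_{\Poi^{\lambda w(x)}}\big[e^{F(x,\cdot)}\big].
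\end{equation}

\medskip
\textbf{Step 3.} \textit{Chebyshev's inequality.}
Let $t<\pair{F+\beta e_R}{\bP}$. By lower semi-continuity, $U:=\{\bQ:\pair{F+\beta e_R}{\bQ}>t\}$ is an open neighborhood of $\bP$. If $\Emp[\Cf]\in U$, then \eqref{eq:fubini} yields
\[
-\beta E_s(\Cf)\leq\frac{N}{R^d}\big(\pair{F}{\Emp[\Cf]}-t\big).
\]
Keeping only the term $n=N$ in \eqref{eq:poisson}, and then using \eqref{eq:expmoment}, we get
\[
e^{-\lambda N}\frac{(\lambda N)^N}{N!}\,M_N(U)\leq\Esp_{\Poi_{N,\lambda}}\Big[\one_U\big(\Emp[\Cf]\big)\,e^{-\beta E_s(\Cf)}\Big]\leq\exp\left(\frac{N}{R^d}\Big(\int_B\Lambda_N-t\Big)\right).
\]
We let $N\to\infty$, using Stirling's formula and \eqref{eq:Lambda}, and then let $t$ increase to $\pair{F+\beta e_R}{\bP}$. This gives
\begin{equation}\label{eq:cheb}
\ell(\bP)\leq\lambda-1-\log\lambda-\frac1{R^d}\Big(\beta\pair{e_R}{\bP}+\pair{F}{\bP}-\int_B\Lambda\Big).
\end{equation}

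\medskip
\textbf{Step 4.} \textit{Optimizing the parameters.}
Let $\pi$ be the uniform probability measure on $B$, and let $\mu:=\pi(dx)\otimes\bP^x_{|K_R}$ and $\nu:=\pi(dx)\otimes\Poi^{\lambda w(x)}_{|K_R}$. By concavity of the logarithm,
\[
\pair{F}{\bP}-\int_B\Lambda\geq|B|\Big(\int F_0\,d\mu-\log\int e^{F_0}\,d\nu\Big).
\]
By \ref{E:var} and \ref{E:chain}, the supremum of the right-hand side over $F_0$ is $\int_B\Ent\big(\bP^x_{|K_R}\big|\Poi^{\lambda w(x)}_{|K_R}\big)dx$. We insert this in \eqref{eq:cheb}, let $B$ increase to $\Omega$, and let $R\to\infty$ using Fatou's lemma. In view of \eqref{eq:change}, we obtain
\begin{align*}
\ell(\bP)&\leq\lambda-1-\log\lambda-\beta\bWs(\bP)-\int_\Omega\ERS[\bP^x|\Poi^{\lambda w(x)}]\,dx\\
&=-(1-m)\log\lambda-\beta\bWs(\bP)-\int_\Omega\ERS[\bP^x|\Poi^{w(x)}]\,dx.
\end{align*}
If $m=1$, the last line is $-J(\bP)$. If $m<1$, letting $\lambda\to\infty$ gives $\ell(\bP)=-\infty$.
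\end{proof}

\subsection{The LDP lower bound}

\begin{prop}\label{prop:LB}
For every $\bP\in\bM$ and every open neighborhood $U$ of $\bP$,
\[
\liminf_{N\to\infty}\frac1N\log M_N(U)\geq-J(\bP).
\]
\end{prop}

We may assume that $J(\bP)<+\infty$, so that $\bP\in\bMone$ and \eqref{eq:moment} holds. The trial state is provided by the next statement.

\begin{prop}\label{prop:trial}
Assume $J(\bP)<+\infty$. Let $F_1,\dots,F_k$ be elementary functions of range $r$, let $\delta\in(0,1)$, and let
\[
A_N:=\Big\{\Cf:\ (1-\delta)N\leq|\Cf|\leq N,\quad\max_i\left|\pair{F_i}{\Emp[\Cf]}-\pair{F_i}{\bP}\right|\leq\delta\Big\}.
\]
There are probability measures $Q_N$ on $\config$ such that $Q_N(A_N)\to1$ and
\begin{equation}\label{eq:trial}
\limsup_{N\to\infty}\frac1N\Big(\Ent(Q_N|\Poi_N)+\beta\,\Esp_{Q_N}[E_s]\Big)\leq J(\bP)+\delta.
\end{equation}
\end{prop}

\begin{proof}
Fix $R>\max(2,r)$, to be chosen at the end, and set $\eta:=1-(1-2/R)^d$. The symbols $o(\cdot)$ and $O(\cdot)$ refer to $N\to\infty$ with $R$ fixed. For $j\in\Z^d$, we define a cell, its core, and its macroscopic image by
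\[
\tK_j:=Rj+K_R,\qquad\tK_j':=Rj+K_{R-2},\qquad D_j:=\eps\tK_j.
\]
All sums over cells will be computed with the identity
\begin{equation}\label{eq:sum}
\sum_jR^d\fint_{D_j}\varphi=N\int_{\R^d}\varphi\qquad(\varphi\geq0).
\end{equation}
For $x\notin\Omega$, we let $\bP^x$ be the empty process $\Poi^0=\Poi^{w(x)}$. Its intensity, its energy and its entropy relative to $\Poi^{w(x)}$ are zero.

\medskip
\textbf{Step 1.} \textit{Sampling and thinning.}
Independently for each $j$, choose a tag $x$ uniformly in $D_j$, and sample $\Cf_j^0$ according to $\bP^x_{|\tK_j}$. Then form $\Cf_j$ by keeping each point $y$ of $\Cf^0_j$ independently with probability
\begin{equation}\label{def:p}
p(x,y):=\one_{\tK_j'}(y)\,\min\Big(1,\frac{w(\eps y)}{w(x)}\Big),
\end{equation}
where $p(x,y):=0$ if $x\notin\Omega$. Let $\Cf^0:=\sum_j\Cf_j^0$ and $\Cf:=\sum_j\Cf_j$. We define $Q_N$ as the law of $\Cf$.

For $x\in D_j$, set $q_N(x):=\fint_{\tK_j}p(x,y)\,dy$. If moreover $x\in\Omega$, then
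\[
0\leq1-\eta-q_N(x)\leq\frac1{w(x)}\fint_{D_j}|w(x')-w(x)|\,dx'.
\]
By Lebesgue's differentiation theorem, $q_N\to1-\eta$ almost everywhere in $\Omega$. As $w$ and $\rho$ are probability densities on $\Omega$, dominated convergence gives
\begin{equation}\label{eq:q}
\int wq_N\to1-\eta,\qquad\int\rho\,q_N\to1-\eta.
\end{equation}

\medskip
\textbf{Step 2.} \textit{Entropy.}
Let $Q_j^x$ be the law of $\Cf_j$ given the tag $x$. The thinning that maps $\bP^x_{|\tK_j}$ to $Q_j^x$ maps $\Poi^{w(x)}_{|\tK_j}$ to the Poisson process on $\tK_j$ of intensity $v(y):=w(x)p(x,y)$. By \ref{E:mono} and Lemma \ref{lem:sup}, we have $\Ent(Q_j^x|\Poi^v)\leq R^d\,\ERS[\bP^x|\Poi^{w(x)}]$. Since $v(y)\leq w(\eps y)$, \eqref{eq:domination} then gives
\[
\Ent\big(Q_j^x\big|(\Poi_N)_{|\tK_j}\big)\leq R^d\,\ERS[\bP^x|\Poi^{w(x)}]+\int_{\tK_j}w(\eps y)\,dy-R^dw(x)q_N(x).
\]
We average over $x\in D_j$, using convexity. We then sum over $j$, using \ref{E:prod} and the fact that $Q_N$ and $\Poi_N$ are both products over the cells. By \eqref{eq:sum} and \eqref{eq:q},
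\begin{equation}\label{eq:entropy}
\frac1N\Ent(Q_N|\Poi_N)\leq\int_\Omega\ERS[\bP^x|\Poi^{w(x)}]\,dx+\eta+o(1).
\end{equation}

\medskip
\textbf{Step 3.} \textit{Mean energy.}
Deleting points lowers the energy, so Lemma \ref{lem:sup} and \eqref{eq:sum} give
\[
\sum_j\Esp[E_s(\Cf_j)]\leq\sum_j\fint_{D_j}\Esp_{\bP^x}[e_R]\,dx\leq N\,\bWs(\bP).
\]
By stationarity, the mean density of points of $\Cf_j$ is at most $\rho_j\one_{\tK_j'}$, where $\rho_j:=\fint_{D_j}\rho$. By independence, and because $2\rho_i\rho_j\leq\rho_i^2+\rho_j^2$, the mean interaction between distinct cells is at most
\[
\sum_{i\neq j}\rho_i\rho_j\int_{\tK_i'}\int_{\tK_j'}\frac{dy\,dy'}{|y-y'|^s}\leq\Big(\sum_j\rho_j^2\Big)\int_{K_{R-2}}\int_{\R^d\setminus K_R}\frac{dy'\,dy}{|y-y'|^s}.
\]
In the last integral $u:=y'-y$ satisfies $|u|\geq1$, and for given $u$ the set $\{y\in K_R:y+u\notin K_R\}$ has measure at most $R^d\min(1,d|u|/R)$. Also $\sum_jR^d\rho_j^2\leq N\int\rho^2$, by Jensen's inequality and \eqref{eq:sum}. Hence
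\begin{equation}\label{eq:energy}
\frac1N\Esp_{Q_N}[E_s]\leq\bWs(\bP)+\gamma_R\int_\Omega\rho^2,\qquad\gamma_R:=\int_{|u|\geq1}\min\Big(1,\frac{d|u|}{R}\Big)\frac{du}{|u|^s}.
\end{equation}
Here $\int\rho^2$ is finite by \eqref{eq:moment}, and $\gamma_R\to0$ as $R\to\infty$ because $s>d$.

\medskip
\textbf{Step 4.} \textit{Number of points.}
By \eqref{eq:sum}, we have $\Esp|\Cf^0|=N$ and $\Esp|\Cf|=N\int\rho\,q_N$. By independence and \eqref{eq:moment},
\[
\mathrm{Var}\,|\Cf|\leq\sum_j\Esp\big[|\Cf_j^0|^2\big]=\frac{N}{R^d}\pair{n_R^2}{\bP}=O(N).
\]
Thus, by \eqref{eq:q},
\begin{equation}\label{eq:number}
\frac{|\Cf|}{N}\to1-\eta\ \text{ in probability},\qquad\frac1N\Esp\big[|\Cf^0|-|\Cf|\big]\to\eta.
\end{equation}

\medskip
\textbf{Step 5.} \textit{The empirical process.}
Let $F=\one_Bf$ be one of the $F_i$. The functions $\varphi(x):=\Esp_{\bP^x}[f]$ and $\varphi_N(x):=\Esp[f(\theta_{x/\eps}\Cf^0)]$ take values in $[0,1]$. If $x/\eps+K_r\subset\tK_j$, stationarity gives $\varphi_N(x)=\fint_{D_j}\varphi$. Such points $x$ fill a proportion $(1-r/R)^d\geq1-dr/R$ of $D_j$, so
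\[
\Big|\fint_{D_j}(\varphi_N-\varphi)\Big|\leq\frac{dr}{R}.
\]
Let $\chi_N$ be equal on each $D_j$ to the average of $\one_B$ over $D_j$. Then $\int\chi_N=|B|$ and $\chi_N\to\one_B$ in $L^1$, and therefore
\[
\left|\Esp\pair{F}{\Emp[\Cf^0]}-\pair{F}{\bP}\right|=\Big|\int\chi_N(\varphi_N-\varphi)\Big|+o(1)\leq\frac{dr|B|}{R}+o(1).
\]
Using \eqref{eq:lip} and \eqref{eq:number} to pass from $\Cf^0$ to $\Cf$, we get
\begin{equation}\label{eq:mean}
\left|\Esp\pair{F}{\Emp[\Cf]}-\pair{F}{\bP}\right|\leq\frac{dr|B|}{R}+r^d\eta+o(1).
\end{equation}
If $|x-x'|_\infty>\eps(R+r)$, then $f(\theta_{x/\eps}\Cf)$ and $f(\theta_{x'/\eps}\Cf)$ depend on disjoint families of cells, so they are independent. It follows that
\begin{equation}\label{eq:variance}
\mathrm{Var}\pair{F}{\Emp[\Cf]}\leq|B|\,(2R+2r)^d/N.
\end{equation}

We now choose $R$ so large that $\eta+\beta\gamma_R\int\rho^2<\delta$, and that $dr|B|/R+r^d\eta<\delta$ for each $F_i$. Then \eqref{eq:entropy} and \eqref{eq:energy} give \eqref{eq:trial}. Since $0<\eta<\delta$, the estimates \eqref{eq:number}, \eqref{eq:mean}, \eqref{eq:variance} and Chebyshev's inequality give $Q_N(A_N)\to1$.
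\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:LB}]
By Lemma \ref{lem:compact}, there are elementary functions $F_1,\dots,F_k$, of some common range $r$, such that for all small enough $\delta>0$
\[
\Big\{\bQ\in\Kc:\max_i\left|\pair{F_i}{\bQ}-\pair{F_i}{\bP}\right|\leq(1+r^d)\delta\Big\}\subset U.
\]
Take $A_N$ and $Q_N$ from Proposition \ref{prop:trial}. By \eqref{eq:lip}, if a configuration of $A_N$ is completed to $N$ points in any way, the resulting empirical process lies in $U$. Write $\Cf^{(n)}:=\sum_{i\leq n}\delta_{x_i/\eps}$. For $(1-\delta)N\leq n\leq N$, we restrict the integral \eqref{def:M} to $\{\Cf^{(n)}\in A_N\}$ and integrate out $x_N,\dots,x_{n+1}$ with Lemma \ref{lem:insert}. This gives
\[
M_N(U)\geq c^{\delta N}\int_{\Omega^n}\one_{A_N}(\Cf^{(n)})\,e^{-\beta E_s(\Cf^{(n)})}\prod_{i=1}^nw(x_i)\,dx_i.
\]
For all other $n\geq0$ the right-hand side is zero. We multiply by $e^{-N}N^n/n!$ and sum over $n$. By \eqref{eq:poisson},
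\[
M_N(U)\geq c^{\delta N}\,\Esp_{\Poi_N}\big[\one_{A_N}e^{-\beta E_s}\big].
\]
For large $N$ the density $\phi:=dQ_N/d\Poi_N$ exists, by \eqref{eq:trial}. We apply Jensen's inequality to $Q_N$ conditioned on $A_N$. Since $E_s\geq0$ and $\phi\log\phi\geq-1$ on the complement of $A_N$, we find
\begin{align*}
\log\Esp_{\Poi_N}\big[\one_{A_N}e^{-\beta E_s}\big]&\geq\log\Esp_{Q_N}\big[\one_{A_N}e^{-\beta E_s-\log\phi}\big]\\
&\geq\log Q_N(A_N)-\frac{\beta\,\Esp_{Q_N}[E_s]+\Ent(Q_N|\Poi_N)+1}{Q_N(A_N)}.
\end{align*}
Proposition \ref{prop:trial} now yields $\liminf_N\frac1N\log M_N(U)\geq\delta\log c-J(\bP)-\delta$, and we let $\delta\to0$.
\end{proof}

\subsection{Proof of Theorem \ref{theo:main} and Corollary \ref{coro:Z}}
Propositions \ref{prop:UB} and \ref{prop:LB} show that $J=-\ell$. The function $\ell$ is upper semi-continuous by its definition, so the sub-level sets of $J$ are closed. They are contained in $\Kc$, hence compact.

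For an open set $A$, Proposition \ref{prop:LB} gives $\liminf_N\frac1N\log M_N(A)\geq-\inf_AJ$. Now let $A$ be closed and $t<\inf_AJ$. By Proposition \ref{prop:UB}, the compact set $A\cap\Kc$ is covered by finitely many open sets $U$ with $\limsup_N\frac1N\log M_N(U)<-t$. Hence $\limsup_N\frac1N\log M_N(A)\leq-\inf_AJ$.

Taking $A=\bM$, we obtain
\[
\frac1N\log\ZN-\log z=\frac1N\log M_N(\bM)\longrightarrow-\min J.
\]
The limit is finite, because $c^N\leq M_N(\bM)\leq1$ by Lemma \ref{lem:insert}. As $J=\Fb+\log z$, this proves Corollary \ref{coro:Z}. As $\law=M_N/M_N(\bM)$ and $J-\min J=\Fb-\min\Fb$, the two bounds above prove Theorem \ref{theo:main}. \qed

\section{Additional proofs: comparison with the original statement}

\subsection{Finiteness of the partition function}\label{sec:finite}
We check that, under \eqref{ass:basic}, $\ZN$ is finite if and only if $z$ is. The interaction is non-negative, so $\ZN\leq z^N$. Conversely, fix a bounded Borel set $B\subset\Omega$ with $|B|>0$. Restrict the integral defining $\ZN$ to $x_2,\dots,x_N\in B$ and $\mathrm{dist}(x_1,B)\geq1$. The interaction of $x_1$ with the other points is then bounded, so for some $c_N>0$
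\[
\ZN\geq c_N\int_{\{x\in\Omega\,:\,\mathrm{dist}(x,B)\geq1\}}e^{-\beta V(x)}\,dx.
\]
The omitted part of $\Omega$ is bounded, so this integral is infinite when $z$ is.

In \cite{HLSS} the integrability of $e^{-MV}$ is assumed for some $M>0$. This implies \eqref{ass:z} for $\beta\geq M$, but not always for smaller $\beta$: if $\Omega=\R^d$ and $V(x)=\log(1+|x|)$, there is no Gibbs measure for $\beta\leq d$. Condition \eqref{ass:z} is thus implicit in \cite[Theorem 1.1]{HLSS} and does not restrict it.

\subsection{The definition of the free energy}
In \cite{HLSS}, the terms $\beta\Ws(\bP^x)$, $\beta V\rho$ and $\ERS[\bP^x|\Poi]-1$ of \eqref{def:F} are integrated separately and then added. This gives the same value whenever the sum is defined, and the single integral avoids the form $\infty-\infty$ when $\Omega$ is unbounded.

Three other conventions have no effect on $\Fb$. First, the intensity is defined in \cite{HLSS} as the mean asymptotic density, which equals $\Esp_P[n_1]$ by the ergodic theorem. Second, cubes may be taken open or closed, since a stationary process almost surely has no point on the boundary of a given cube. Third, the energy assigned to coinciding points is irrelevant, since a process of finite specific relative entropy almost surely has none.

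\end{document}
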